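\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill $\square$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Simply connected pseudo-K\"ahler manifolds\\ with trivial canonical bundle}
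\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
{\small We study compact complex manifolds with trivial canonical bundle that carry a compatible symplectic form of indefinite signature. For all $p,q\ge1$ with $p+q\ge3$ we construct such manifolds of signature $(p,q)$ that are simply connected, admit no K\"ahler metric, are not products and have arbitrarily large second Betti number. The bound on the dimension is sharp. In complex dimension three we also find infinitely many homotopy types for which the first Chern class of the symplectic form vanishes too, so that they are Calabi--Yau in the complex and in the symplectic sense at once. The manifolds are fibred over $\PP^1$ by complex tori with an indefinite polarization, and the singular fibres are inserted by a gluing argument.}

\section{Introduction}

A pseudo-K\"ahler manifold is a complex manifold $(X,J)$ with a symplectic form $\omega$ of type $(1,1)$. The metric $g=\omega(\cdot,J\cdot)$ has real signature $(2p,2q)$, and we call $(p,q)$ the signature of $X$. Compact pseudo-K\"ahler manifolds with trivial canonical bundle are the indefinite counterparts of Calabi--Yau manifolds. In the K\"ahler case the Beauville--Bogomolov theorem singles out the simply connected ones as the essential building blocks. Our purpose is to show that the indefinite theory has simply connected examples of its own.

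Most known examples come from Lie algebras. Nilpotent pseudo-K\"ahler Lie algebras are Ricci-flat \cite{FPS}. Bajo and Sanmart\'{\i}n \cite{BS} described all pseudo-K\"ahler Lie algebras with abelian complex structure and proved that the unimodular ones are nilpotent. Further families and structure results can be found in \cite{BBL,CG,FPPS,LU,Yam}. The compact quotients obtained in this way are aspherical. Homogeneity gives nothing else, since compact homogeneous pseudo-K\"ahler manifolds are products of flag manifolds and tori \cite{DG}. Complex dimension two gives nothing either, since a K3 surface has no indefinite K\"ahler metric \cite{Pet}. One may multiply two K\"ahler Calabi--Yau manifolds and change the sign of one metric, but the resulting complex manifold is K\"ahler. As far as we know, no simply connected non-K\"ahler example has been given in any dimension.

Much more is known if the complex and the symplectic structure need not be compatible. Simply connected non-K\"ahler manifolds with trivial canonical bundle were constructed by Friedman \cite{Fri} and Guan \cite{Guan}, and with arbitrarily large $b_2$ by Hashimoto and Sano \cite{HS} and Sano \cite{Sano}. Simply connected symplectic 6-manifolds with $c_1=0$ were constructed by Fine and Panov \cite{FP1,FP2} and by Akhmedov \cite{Akh}. A simply connected 6-manifold which is complex and symplectic but not K\"ahler appears in \cite{BFM}.

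We prove in Theorem \ref{main} that {\it for all $p,q\ge1$ with $p+q\ge3$ there are compact simply connected pseudo-K\"ahler manifolds of signature $(p,q)$ with trivial canonical bundle which admit no K\"ahler metric, are not products and have arbitrarily large $b_2$.} In particular, the indefinite version of Yau's finiteness question for Calabi--Yau threefolds has a negative answer. Theorem \ref{three} gives more in dimension three. One infinite series of examples is not even homotopy equivalent to K\"ahler Calabi--Yau threefolds. A second one has $b_2=18$, runs through infinitely many homotopy types and satisfies $c_1(X,\omega)=0$ as well. In all cases the metric can be chosen Ricci-flat outside an arbitrarily small neighbourhood of a divisor. We do not prove that it can be made Ricci-flat everywhere.

The construction starts from the families of complex tori over curves which Blanchard \cite{Bla}, Calabi \cite{Cal} and Sommese \cite{Som} obtained from the sphere of orthogonal complex structures on $\R^4$. These families have an indefinite polarization and a Hodge bundle of negative degree. We insert singular fibres in groups of twelve. Each group raises the degree by one and kills two generators of the fundamental group. The singular fibres are Mumford's \cite{Mum}, the metric away from them is the semi-flat one of \cite{GSVY}, and the gluing is modelled on the smoothing of combs in \cite{KMM}. Section 3 deals with the metric, Section 4 with the gluing and the topology, and Section 5 contains the two theorems.

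\section{Preliminaries}

Replacing $\omega$ by $-\omega$ exchanges $p$ and $q$. We therefore fix $p\ge2$, $q\ge1$ and put $n=p+q-1$. We denote by $\Lambda$ a lattice of rank $2n$ with a non-degenerate alternating form $Q:\Lambda\times\Lambda\to\Z$, and we put $V=\Lambda\otimes\R$.

\begin{defi}{\em The {\it period domain} $\cD$ is the set of complex structures $J$ on $V$ that preserve $Q$ and for which $Q(\cdot,J\cdot)$ has real signature $(2p-2,2q)$.}\end{defi}

The map $J\mapsto V^{0,1}_J$ identifies $\cD$ with an open set in the Lagrangian Grassmannian of $V\otimes\C$. The quotients $\cE_J=(V\otimes\C)/V_J^{0,1}\cong(V,J)$ form a holomorphic vector bundle $\cE$, and $T\cD=S^2\cE$. Let $a_1,\dots,a_n,b_1,\dots,b_n$ be a symplectic basis of $V$, with $Q(a_j,b_k)=\delta_{jk}$, such that the $a_j$ form a complex basis of $(V,J)$. Then $b_k=\sum_j Z_{jk}a_j$ for a symmetric matrix $Z$, which is a holomorphic coordinate on $\cD$. The matrix $Y=\im Z$ has signature $(p-1,q)$.

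A holomorphic map $f$ from a Riemann surface $\Sigma$ to $\cD$ gives a family of complex tori $f^*\cE/\Lambda$, diffeomorphic to $\Sigma\times V/\Lambda$. A {\it polarized family} is one which is locally of this kind, with transition maps in $\mathrm{Aut}(\Lambda,Q)$. It has a zero section, and $Q$ defines a closed 2-form on its total space. If $\zeta\in\C^n$ is the fibre coordinate in the basis $a_j$ and $y=\im\zeta$, a direct computation gives the well-known formula
\begin{equation}\label{semiflat}
Q=\ddb\,(y^TY^{-1}y)
\end{equation}
on the total space. Thus $Q$ has type $(1,1)$, and it has signature $(p-1,q)$ on the fibres.

\begin{defi}{\em A {\it unimodular plane} is a sublattice $P\subset\Lambda$ with a basis $a_1,b_1$ such that $Q(a_1,b_1)=1$. In this case $\Lambda=P\oplus P^\bot$. We denote by $H_P$ the set of those $J\in\cD$ for which $P_\R=P\otimes\R$ is a positive complex line.}\end{defi}

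Given $J\in H_P$, we complete $a_1,b_1$ by a real symplectic basis of $P^\bot_\R$ with $b_j=\pm Ja_j$ for $j\ge2$, and we call the result an {\it adapted basis}. We write
$$Z=\begin{pmatrix}\tau&z^T\\ z&\sigma\end{pmatrix},\qquad \zeta=(\zeta_1,\zeta'),\qquad y=(y_1,y'),\qquad c=\im z,\qquad C=\im\sigma .$$
Near $J$ the set $H_P$ is given by $z=0$, and $C$ has signature $(p-2,q)$. Hence
$$T_JH_P=S^2P_\R\oplus S^2P_\R^\bot ,$$
where the symmetric squares are taken over $\C$. The normal space is $P_\R\otimes_\C P_\R^\bot$. Completing the square gives
\begin{equation}\label{square}
y^TY^{-1}y=y'^TC^{-1}y'+\frac{\ell^2}{T},\qquad \ell=y_1-c^TC^{-1}y',\qquad T=\im\tau-c^TC^{-1}c .
\end{equation}
So $Z$ represents a point of $\cD$ whenever $C$ has signature $(p-2,q)$ and $T>0$.

\begin{example}\label{twistor}{\em {\it The twistor sphere.} Let $V=\HH$ with its Euclidean product, $\Lambda=\Z\langle1,\qi,\qj,\qk\rangle$ and $Q(x,x')=\langle x\qi,x'\rangle$. For a unit imaginary quaternion $\lambda\in S^2$, let $J_\lambda$ be left multiplication by $\lambda$. It preserves $Q$. Write $\HH\otimes\C=W_0\otimes W$, where left and right multiplications act on the first and the second factor. Then $V^{0,1}_{J_\lambda}$ is the tensor product of a line of $W_0$ with $W$. Hence $\lambda\mapsto J_\lambda$ is a holomorphic curve $S^2\cong\PP^1$, along which $\cE=\cO(1)\otimes W$.

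The $J_\lambda$-complex lines are the planes $\{x:\lambda x=x\nu\}$ with $\nu\in S^2$. The plane with parameter $\nu$ corresponds to a line $W_\nu\subset W$, and $\nu\mapsto W_\nu$ identifies $S^2$ with $\PP(W)$. On this plane $Q(x,\lambda x)=|x|^2\langle\qi,\nu\rangle$, so that $J_\lambda$ has signature $(1,1)$. Its $Q$-orthogonal plane has parameter $\nu^\bot=\qi\nu\qi$. We shall use the following unimodular planes, each of which is a positive complex line for the indicated $\lambda$:
$$\begin{array}{llll}
R_1=\Z\langle1,\qi\rangle, & \lambda_1=\nu_1=\qi, &
R_3=\Z\langle1,\qi+\qj\rangle, & \lambda_3=\nu_3=(\qi+\qj)/\sqrt2,\\[2pt]
R_2=\Z\langle\qk,\qj\rangle, & \lambda_2=-\qi,\ \nu_2=\qi,\quad &
R_4=\Z\langle1,\qi+\qk\rangle, & \lambda_4=\nu_4=(\qi+\qk)/\sqrt2 .
\end{array}$$
All four lattices are rectangular. Note that $\Lambda=R_1\oplus R_2$ and that $R_3$ is $Q$-orthogonal to neither summand.}\end{example}

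\section{Nodal fibrations and their pseudo-K\"ahler metrics}

We begin with the local model of a singular fibre. As a complex manifold it is the standard degeneration of \cite{Mum}. What matters is that the polarization may be indefinite, provided that the degenerating direction is positive.

\begin{lemma}\label{model} Let $P$ be a unimodular plane with an adapted basis. Let $z(\kappa)$ and $\sigma(\kappa)=\sigma(\kappa)^T$ be holomorphic near $\kappa=0$, with $\im\sigma(0)$ of signature $(p-2,q)$, and put $\tau=(2\pi i)^{-1}\log\kappa$. If $\Delta$ is a small disc around $0$, the polarized family over $\Delta\setminus\{0\}$ defined by $Z$ extends to a proper holomorphic map $\pi:X_\Delta\to\Delta$, with $X_\Delta$ smooth, such that:
\begin{enumerate}
\item[(a)] The zero section extends, and $d\kappa\wedge d\zeta_1\wedge\dots\wedge d\zeta_n$ extends to a holomorphic form without zeros.
\item[(b)] There is a fibre-preserving diffeomorphism $X_\Delta\cong S\times(P_\R^\bot/P^\bot)$, where $S$ is an elliptic fibration over a disc with one nodal fibre and vanishing cycle $a_1$.
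\item[(c)] There is a closed real $(1,1)$-form $\omega_0$ on $X_\Delta$, equal to $Q$ outside any prescribed neighbourhood of $\pi^{-1}(0)$, whose restriction to $\ker d\pi$ has signature $(p-1,q)$ at the regular points of $\pi$ and $(p,q)$ at the critical points.
\end{enumerate}
\end{lemma}
\dem For small $\Delta$ we have $T>0$, so the family is defined. Let $\cT$ be the toric surface over $\Delta$ that contains $(\Delta\setminus\{0\})\times\C^*\ni(\kappa,w)$ and is covered by the charts $(\kappa^mw,\kappa^{1-m}w^{-1})$, $m\in\Z$. The shift $w\mapsto\kappa w$ generates a free and proper action on $\cT$. Its quotient is the Tate family $S$, whose central fibre is a rational curve with one node. Putting $w=e^{2\pi i\zeta_1}$ divides by $a_1$. The vector $b_1$ and the element $\sum_{j\ge2}(\alpha_ja_j+\beta_jb_j)$ of $P^\bot$ act holomorphically on $\cT\times\C^{n-1}$ by
$$(w,\zeta')\mapsto(\kappa w,\ \zeta'+z),\qquad (w,\zeta')\mapsto(e^{2\pi iz^T\beta}w,\ \zeta'+\alpha+\sigma\beta),$$
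respectively. We let $X_\Delta$ be the quotient.

Now write $\zeta'=\alpha+\sigma\beta$ and $z=\alpha_0+\sigma\beta_0$ with real vectors $\alpha,\beta,\alpha_0,\beta_0$, and set
$$\tilde w=e^{-2\pi iz^T\beta}w,\qquad \tilde\kappa=e^{-2\pi iz^T\beta_0}\kappa,\qquad\mbox{so that}\quad |\tilde w|=e^{-2\pi\ell},\quad|\tilde\kappa|=e^{-2\pi T}.$$
For small $\Delta$ this is a smooth change of variables, which multiplies each chart coordinate by a function without zeros. In the new variables $P^\bot$ only translates $(\alpha,\beta)$, while $b_1$ acts by the shift $\tilde w\mapsto\tilde\kappa\tilde w$ together with the translation by $(\alpha_0,\beta_0)$. So the action is free and proper. Take a smooth real function $h$ of $(\tilde\kappa,\tilde w)\in\cT$ which increases by $1$ under the shift. The variables $(\alpha,\beta)-h\,(\alpha_0,\beta_0)$ are fixed by $b_1$, and this proves (b).

Every chart is a translate of $(x,x')=(\kappa w,w^{-1})$, in which $\kappa=xx'$ and $d\kappa\wedge dw/w=\pm dx\wedge dx'$. This gives (a), the zero section being $w=1$, $\zeta'=0$.

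To prove (c), consider on the smooth fibres the function
$$\psi=\frac1{2\pi}\log\sum_{m\in\Z}\exp\Big(-2\pi T\Big(m+\frac12+\frac{\ell}{T}\Big)^2\Big).$$
It is well defined because $P^\bot$ fixes $\ell$ and $b_1$ adds $T$ to $\ell$. Expanding the square, we get $\psi=-\ell^2/T-\ell-T/4+\frac1{2\pi}\log\Theta$, where
$$\Theta=\sum_m e^{-2\pi(Tm(m+1)+2m\ell)}=\sum_m|\tilde x|^{m(m+1)}|\tilde x'|^{m(m-1)}=1+|\tilde x|^2+|\tilde x'|^2+\cdots$$
with $\tilde x=\tilde\kappa\tilde w$ and $\tilde x'=\tilde w^{-1}$. Since $y_1$ and $\im\tau$ are pluriharmonic, (\ref{semiflat}) and (\ref{square}) give
\begin{equation}\label{potential}
Q+\ddb\psi=\ddb\Big((y'+c/2)^TC^{-1}(y'+c/2)+\frac1{2\pi}\log\Theta\Big).
\end{equation}
The potential on the right is smooth on the whole chart. So this form extends smoothly to $X_\Delta$. Put $\omega_0=Q+\ddb(\chi\psi)$, where $\chi(\kappa)$ is a cut-off function with values in $[0,1]$, equal to $1$ near $0$.

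On a smooth fibre, $\ell$ is the imaginary part of a holomorphic coordinate complementary to $\zeta'$, and $\omega_0$ has the potential
\begin{equation}\label{fibre}
y'^TC^{-1}y'+G(\ell),\qquad G(\ell)=(1-\chi)\frac{\ell^2}{T}+\frac{\chi}{2\pi}\log\Theta .
\end{equation}
The function $G$ is strictly convex, so the signature is $(p-1,q)$. The same holds at the regular points of the central fibre, where $\Theta$ equals $1+|\tilde x|^2$ or $1+|\tilde x'|^2$. At the critical points $x=x'=0$ we have $d\kappa=0$, so the dependence on $\kappa$ does not contribute to the complex Hessian in (\ref{potential}). This Hessian is the direct sum of a positive form in $(x,x')$ and $\frac12C^{-1}$, and it has signature $(p,q)$.\qed

\begin{defi}{\em A {\it nodal fibration} is a proper holomorphic map $\pi:X\to\Sigma$ onto a Riemann surface which is a polarized family outside a finite set, and which is a model of Lemma \ref{model} near each point of that set. Its {\it Hodge bundle} $\cH$ is the line bundle on $\Sigma$ generated locally by $d\zeta_1\wedge\dots\wedge d\zeta_n$, also in the coordinates of the models.}\end{defi}

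\begin{prop}\label{metric} The total space of a nodal fibration $\pi:X\to\PP^1$ is pseudo-K\"ahler of signature $(p,q)$. If $\deg\cH=2$, then $K_X$ is trivial, and the metric can be chosen Ricci-flat outside any given neighbourhood of the singular fibres.\end{prop}
\dem We follow the idea of Thurston \cite{Thu}. The forms of Lemma \ref{model}(c) and $Q$ patch to a closed $(1,1)$-form $\omega_0$ on $X$. Let $\omega_1$ be an area form on $\PP^1$ and put $\omega=\omega_0+K\pi^*\omega_1$ with $K>0$. At a critical point $\omega=\omega_0$. At a regular point the tangent space is the $\omega_0$-orthogonal sum of $\ker d\pi$ and a complex line $L$. The sum is also $\omega$-orthogonal, so $\omega$ has signature $(p,q)$ as soon as it is positive on $L$. In a neighbourhood of the critical set $\omega_0$ has signature $(p,q)$, so it is positive on $L$, and so is $\omega$. On the compact complement of this neighbourhood, $\omega$ is positive on $L$ for large $K$.

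By Lemma \ref{model}(a), $K_X=\pi^*(K_{\PP^1}\otimes\cH)$. If $\deg\cH=2$, we thus have a holomorphic volume form $\Omega$. Over the regular values, $\Omega\wedge\overline\Omega$ is a constant multiple of $Q^n\wedge\pi^*\omega_2$ for an area form $\omega_2$. Choose $\omega_1=\omega_2$ outside small discs around the critical values, and $\omega_0=Q$ over the same set. There $\omega^{n+1}=(n+1)K\,Q^n\wedge\pi^*\omega_2$ is a constant multiple of $\Omega\wedge\overline\Omega$, so the Ricci form vanishes.\qed

\section{Insertion of singular fibres}

We first describe nodal fibrations over a disc by Weierstrass data. Let $g_2,g_3\in\C$ with $D=g_2^3-27g_3^2\neq0$. Let $\varpi_1,\varpi_2$ be a basis of the corresponding period lattice, with $\tau=\varpi_2/\varpi_1$ in the upper half plane, and let $\eta_1,\eta_2$ be the quasi-periods. We recall the classical formulas
$$\eta_1\varpi_2-\eta_2\varpi_1=2\pi i,\qquad \eta_1=\frac{\pi^2E_2(\tau)}{3\varpi_1},\qquad g_2=\frac{\gamma_2(\tau)}{\varpi_1^{4}},\qquad g_3=\frac{\gamma_3(\tau)}{\varpi_1^{6}} .$$
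Here $E_2$ is the normalized Eisenstein series, and $\gamma_2,\gamma_3$ are the invariants of $\Z+\Z\tau$. The function $\gamma_2$ vanishes only for the hexagonal lattice.

Fix a unimodular plane $P$ with an adapted basis. Given also $u\in\C^{n-1}$ and a symmetric matrix $s$ of order $n-1$, we map $\Lambda$ to $\C^n=\{(w_1,w')\}$ by
\begin{equation}\label{lattice}
\begin{gathered}
a_1\mapsto\Big(\varpi_1,\frac{i\eta_1}{2\pi}u\Big),\qquad b_1\mapsto\Big(\varpi_2,\frac{i\eta_2}{2\pi}u\Big),\\
\sum_{j\ge2}(\alpha_ja_j+\beta_jb_j)\mapsto(u^T\beta,\ \alpha+s\beta).
\end{gathered}
\end{equation}
Quasi-periods depend additively on periods. So another choice of $\varpi_1,\varpi_2$ changes this map only by an element of $\mathrm{SL}(P)\subset\mathrm{Aut}(\Lambda,Q)$. In the coordinates $\zeta_1=w_1/\varpi_1$ and $\zeta'=w'-\frac{i\eta_1}{2\pi}\zeta_1u$, the Legendre relation shows that the period matrix is symmetric, with blocks
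\begin{equation}\label{blocks}
\tau,\qquad z=\frac{u}{\varpi_1},\qquad \sigma=s-\frac{\pi i}{6}E_2(\tau)\,zz^T .
\end{equation}

\begin{lemma}\label{weier} Let $\sigma_*$ be a symmetric matrix with $\im\sigma_*$ of signature $(p-2,q)$, and let $\theta>0$ be small. Let $g_2,g_3,u,s$ be holomorphic on a disc $U$. Suppose that $D$ has finitely many zeros, all simple, and that
\begin{equation}\label{small}
|s-\sigma_*|<\theta,\qquad |u|\max\big(|g_2|^{1/4},|g_3|^{1/6}\big)<\theta .
\end{equation}
Then (\ref{lattice}) defines a nodal fibration over $U$ whose Hodge bundle is generated by $dw_1\wedge\dots\wedge dw_n$. Its vanishing cycles lie in $P$ and are those of the elliptic fibration $(g_2,g_3)$.\end{lemma}
\dem At each point choose $\varpi_1,\varpi_2$ with $\tau$ in the standard fundamental domain. On this domain $E_2$ is bounded and $|\gamma_2|+|\gamma_3|$ is bounded away from zero. Hence $z$ and $\sigma-\sigma_*$ are $O(\theta)$. For small $\theta$ the matrix $C$ has signature $(p-2,q)$ and $T\ge1/2$, so we get a polarized family where $D\ne0$.

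At a simple zero of $D$ the elliptic fibration has a nodal fibre. The vanishing period $\varpi_1$ is holomorphic and non-zero there, and $\kappa=e^{2\pi i\tau}$ is a local coordinate. By (\ref{blocks}), $z$ and $\sigma$ are holomorphic in $\kappa$, so Lemma \ref{model} applies. Finally, $dw_1\wedge\dots\wedge dw_n=\varpi_1\,d\zeta_1\wedge\dots\wedge d\zeta_n$.\qed

\begin{defi}{\em A {\it configuration} consists of a holomorphic map $f:\PP^1\to\cD$, distinct points $t_1,\dots,t_d\in\PP^1$ and unimodular planes $P_1,\dots,P_d$ such that $f(t_j)\in H_{P_j}$ and $P_j$ is not hexagonal in the complex line $(P_{j,\R},f(t_j))$. We say that it is {\it unobstructed} if $H^1(\PP^1,f^*T\cD)=0$ and the map
$$\mathrm{ev}:H^0(\PP^1,f^*T\cD)\longrightarrow\bigoplus_{j=1}^d T_{f(t_j)}\cD\,/\,T_{f(t_j)}H_{P_j}$$
is surjective.}\end{defi}

The planes of a configuration may be repeated. The next result replaces the fibre over each $t_j$ by twelve singular fibres. We will use Kodaira's stability theorem \cite{Kod}: if $\mathcal W\to\Delta$ is a holomorphic submersion onto a disc and $M\subset\mathcal W_0$ is a compact complex submanifold whose normal bundle $N$ satisfies $H^1(M,N)=0$, then $M$ belongs to a holomorphic family of compact submanifolds $M_\varepsilon\subset\mathcal W_\varepsilon$, for small $\varepsilon$.

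\begin{prop}\label{glue} For every unobstructed configuration there are disjoint discs $U_j\ni t_j$ and a nodal fibration $X\to\PP^1$ such that:
\begin{enumerate}
\item[(a)] Outside the discs, $X$ is given by a holomorphic map to $\cD$ which is as close to $f$ as we wish.
\item[(b)] Over $U_j$ it is given by Lemma \ref{weier} for the plane $P_j$, with $\theta$ as small as we wish. It has $12$ singular fibres there, and their vanishing cycles generate $P_j$.
\item[(c)] $\deg\cH=d-\deg f^*\cE$.
\end{enumerate}\end{prop}
\dem Fix $j$, a coordinate $t$ centred at $t_j$ and an adapted basis for $P_j$ at $f(t_j)$. Write $f=(\tau_0(t),z_0(t),\sigma_0(t))$, so that $z_0(0)=0$. Let $U_j=\{|t|<\rho\}$ with $\rho$ small. To $(t,\tau,u,s)$ and a parameter $\varepsilon$ we assign the data
\begin{equation}\label{data}
g_2=t^4\gamma_2(\tau),\qquad g_3=t^6\gamma_3(\tau)+\varepsilon,\qquad u,\qquad s .
\end{equation}
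Suppose that $\rho/2\le|t|\le\rho$, that $\tau$ is near $\tau_0(t)$ and that $\varepsilon$ is small. Then the period lattice has a basis $(\varpi_1,\varpi_2)$ near $(1/t,\tau/t)$, which depends holomorphically on all the variables. Let $\Phi_\varepsilon(t;\tau,u,s)$ be the resulting period matrix (\ref{blocks}). We have
$$\Phi_0(t;\tau,u,s)=\Big(\tau,\ tu,\ s-\frac{\pi i}{6}E_2(\tau)\,t^2uu^T\Big),$$
which is biholomorphic in $(\tau,u,s)$ for $t\neq0$. It maps
$$(\tau,u,s)=\Big(\tau_0,\ \frac{z_0}{t},\ \sigma_0+\frac{\pi i}{6}E_2(\tau_0)z_0z_0^T\Big)$$
to $f$. These functions of $t$ are holomorphic on the whole of $U_j$. If $\rho$ is small, they and (\ref{data}) with $\varepsilon=0$ satisfy (\ref{small}) on $\overline U_j$, with $\sigma_*=\sigma_0(0)$.

Let $\Sigma_0\subset\PP^1$ be the complement of the discs $\{|t|\le\rho/2\}$. Take a thin neighbourhood of the graph of $f$ in $\Sigma_0\times\cD$. For each $j$, take a thin neighbourhood of the graph of the above functions in $U_j\times\{(\tau,u,s)\}$. Glue these pieces over the annuli by $\Phi_\varepsilon$. After shrinking, we obtain a holomorphic family of complex manifolds $\mathcal W_\varepsilon$ which map to $\PP^1$, and the graphs form a section $M$ of $\mathcal W_0$.

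The formula for $\Phi_0$ shows that the normal bundle $N$ of $M$ is the sheaf of those sections of $f^*T\cD$ whose $z$-component vanishes at each $t_j$. So there is an exact sequence
$$0\to N\to f^*T\cD\to\bigoplus_jT_{f(t_j)}\cD/T_{f(t_j)}H_{P_j}\to0,$$
and our hypothesis gives $H^1(N)=0$. By Kodaira's theorem, $M$ deforms to a section of $\mathcal W_\varepsilon$. This section consists of a map $f_\varepsilon:\Sigma_0\to\cD$ and of functions $(\tau_\varepsilon,u_\varepsilon,s_\varepsilon)$ on each $U_j$, related by $\Phi_\varepsilon$ over the annuli. Inequalities (\ref{small}) still hold for small $\varepsilon$.

Let us examine the discriminant $D=t^{12}\gamma_2(\tau_\varepsilon)^3-27(t^6\gamma_3(\tau_\varepsilon)+\varepsilon)^2$. For $\varepsilon=0$ it is $t^{12}$ times a function without zeros, so it has twelve zeros for small $\varepsilon$. Put $\varepsilon=\delta^6$ and $t=\delta x$. As $\delta\to0$, the pair $(\delta^{-4}g_2,\delta^{-6}g_3)$ converges on compact sets to
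$$(Ax^4,\ Bx^6+1),\qquad A=\gamma_2(\tau_0(0))\neq0,\quad B=\gamma_3(\tau_0(0)),\quad A^3-27B^2\ne0 .$$
The discriminant of the limit is $(A^3-27B^2)x^{12}-54Bx^6-27$. As a quadratic polynomial in $x^6$ it has two non-zero roots, which are distinct because $A\ne0$. So the limit is a rational elliptic surface with twelve nodal fibres and a smooth fibre at infinity. This surface is simply connected and has a section, so its vanishing cycles generate the first homology group of the fibre. It follows that, for small $\varepsilon\ne0$, the zeros of $D$ are simple and the vanishing cycles generate $P_j$.

Lemma \ref{weier} now gives a nodal fibration over each $U_j$. Over the annulus it has the same period matrix as $f_\varepsilon^*\cE/\Lambda$, so the pieces glue to a nodal fibration over $\PP^1$ satisfying (a) and (b). Over the annulus, the generator of $\cH|_{U_j}$ is $\varpi_1\,d\zeta_1\wedge\dots\wedge d\zeta_n$ with $\varpi_1$ close to $1/t$. Hence $\cH$ is topologically isomorphic to $\det(f^*\cE)^*\otimes\cO(t_1+\dots+t_d)$, which proves (c).\qed

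\begin{defi}{\em A configuration is {\it full} if $P_1+\dots+P_d=\Lambda$ and some of the planes span $V$ and form a connected graph, where two planes are joined when they are not $Q$-orthogonal.}\end{defi}

\begin{prop}\label{topology} Let $X$ be obtained from a full unobstructed configuration. Then $X$ is simply connected, $b_2(X)=12d-4n+2$, and $X$ admits no K\"ahler metric. If $K_X$ is trivial, then $X$ is not a product of complex manifolds of positive dimension.\end{prop}
\dem The fundamental group of the union of the smooth fibres maps onto $\pi_1(X)$. It is generated by $\Lambda$ and by loops in the zero section. These loops are contractible in $X$ because the section extends over $\PP^1$. The vanishing cycles are contractible too, and they generate $\Lambda$. So $\pi_1(X)=1$.

The monodromy group is generated by the transvections $x\mapsto x\pm Q(\delta,x)\delta$ along the vanishing cycles $\delta$. An alternating form $\beta$ is invariant under such a transvection if and only if $\beta(\delta,\cdot)=k_\delta\,Q(\delta,\cdot)$ for some number $k_\delta$. Moreover, $k_\delta=k_{\delta'}$ whenever $Q(\delta,\delta')\neq0$. Since the configuration is full, the invariant forms are the multiples of $Q$.

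By Lemma \ref{model}(b), $R^k\pi_*\Z$ is the direct image of the local system $\bigwedge^k\Lambda^*$ on the set of regular values. Consider the Leray spectral sequence with real coefficients. The term $E_2^{0,2}$ is spanned by $Q$, and it survives because $\omega$ restricts to $Q$ on the fibres. The term $E_2^{2,0}$ is spanned by the class of a fibre, and it survives because there is a section. The terms $E_2^{0,1}$ and $E_2^{2,1}$ are the invariants and the coinvariants of $V^*$. They vanish because the vanishing cycles span $V$. The sheaf $R^1\pi_*\R$ has generic rank $2n$, and its rank drops by one at $12d$ points. Its Euler characteristic is therefore $4n-12d$, and $\dim E_2^{1,1}=12d-4n$. This gives $b_2$.

A K\"ahler class would restrict to a multiple of $Q$ on a smooth fibre. Averaging over the translations of the fibre, we would find that this multiple is positive definite. But $Q$ is indefinite.

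Finally, suppose that $K_X$ is trivial and $X=X_1\times X_2$. Both factors are simply connected and have trivial canonical bundle, so neither is a curve. Since $\dim X=n+1$, both have dimension less than $n$. Write $[\omega]=x_1+x_2$ with $x_k\in H^2(X_k,\R)$. One of the $x_k$ restricts to a non-zero multiple of $Q$ on the fibre. Then $x_k^n\ne0$, which is impossible.\qed

\section{Construction of simply connected examples}

It remains to find full unobstructed configurations with $d=\deg f^*\cE+2$. We take
$$\Lambda=\Z\langle1,\qi,\qj,\qk\rangle\oplus\Z[i]^{n-2}.$$
On the first summand, $Q$ is the form of Example \ref{twistor}. On the second, $Q(x,x')=\mathrm{Re}\,h(ix,x')$, where $h$ is a diagonal hermitian form with entries $\pm1$ and signature $(p-2,q-1)$.

For $r\ge1$, let $\varphi:\PP^1\to S^2$ be a holomorphic map of degree $r$ which is unramified over $\lambda_1,\dots,\lambda_4$. We put $f(t)=J_{\varphi(t)}\oplus i$. Then
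$$f^*\cE=(\cO(r)\otimes W)\oplus\cO^{n-2},\qquad \deg f^*\cE=2r,\qquad H^1(f^*T\cD)=0 .$$
We choose $d=2r+2$ points $t_j$ as follows. The points $t_1,\dots,t_r$ are those over $\lambda_1$, the next $r$ are those over $\lambda_2$, and the last two lie over $\lambda_3$ and $\lambda_4$. For $j>r$ we let $P_j$ be the corresponding plane $R_2$, $R_3$ or $R_4$. The first $r$ planes are still to be chosen.

\begin{lemma}\label{config} If $n=2$ and $r\ge1$, or if $n\ge3$ and $r\ge2n$, the planes $P_1,\dots,P_r$ can be chosen so that the configuration is full and unobstructed.\end{lemma}
\dem The map $\mathrm{ev}$ makes sense for arbitrary positive complex lines, rational or not. Suppose first that all of them lie in $\HH$. Each one then corresponds to a line $W_j\subset W$, and its orthogonal in $\HH$ to a line $W_j^\bot$. Let $\pi_j$ be a linear form on $S^2W$ with kernel $S^2W_j\oplus S^2W_j^\bot$, and let $\xi_j$ be a linear form on $W$ with kernel $W_j^\bot$. The map $\mathrm{ev}$ is surjective if the following two maps are:
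$$\begin{array}{ll}
\mathrm{ev}_1:H^0(\cO(2r))\otimes S^2W\to\C^{d},\quad& v\mapsto(\pi_jv(t_j))_j,\\[2pt]
\mathrm{ev}_2:H^0(\cO(r))\otimes W\to\C^{d},& v\mapsto(\xi_jv(t_j))_j .
\end{array}$$
The second one enters tensored with $\C^{n-2}$, so it is not needed when $n=2$.

The map $\mathrm{ev}_1$ is always surjective. Indeed, the values of the sections of $\cO(2r)$ at $2r+2$ points satisfy only one linear relation up to scale, and all its coefficients $k_j$ are non-zero. If $\sum_j c_j\pi_jv(t_j)=0$ for all $v$, it follows that $c_j\pi_j/k_j$ does not depend on $j$. Now the kernel of $\pi_j$ determines the unordered pair $\{W_j,W_j^\bot\}$, as these lines consist of the only vectors whose squares lie in it. The pairs of $R_3$ and $R_4$ are $\{(\pm\qi+\qj)/\sqrt2\}$ and $\{(\pm\qi+\qk)/\sqrt2\}$. So $\pi_{d-1}$ and $\pi_d$ are not proportional, and all the $c_j$ vanish.

If $n=2$, we take $P_1=\dots=P_r=R_1$. The configuration is then unobstructed, and it is full by the last observation of Example \ref{twistor}.

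Let now $n\ge3$. The determinant of $\mathrm{ev}_2$ is a polynomial in $\xi_1,\dots,\xi_r$. We claim that it is not zero. Denote by $\xi,\xi',\xi''$ the forms of $R_2,R_3,R_4$, which are pairwise independent, and put $\xi_1=\dots=\xi_r=\xi'$. If $v$ is in the kernel, then $\xi'v$ has $r+1$ zeros and so vanishes. Hence $v(t_d)=0$, because also $\xi''v(t_d)=0$. Then $\xi v$ has $r+1$ zeros, and $v=0$. This proves the claim. Since positive lines form an open subset of $\PP(W)$, the map $\mathrm{ev}$ is surjective for some choice of positive lines at $t_1,\dots,t_r$.

We must now make these lines unimodular planes. The complex structure $J=f(t_1)=\dots=f(t_r)$ preserves $\Lambda$. It turns $\Lambda$ into a hermitian $\Z[i]$-lattice with a diagonal form of signature $(p-1,q)$ and entries $\pm1$. Let $M=\{e\in V:Q(e,Je)=1\}$. Every $e\in M\cap\Lambda$ gives a square unimodular plane $\Z e\oplus\Z Je$. Such vectors contain a $\Z[i]$-basis $v_1,\dots,v_n$ of $\Lambda$: take the positive vectors of an orthogonal basis, and add $(1+i)$ times one of them to each negative vector.

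The quadric $M$ is an irreducible real variety, on which $\mathrm{SU}(p-1,q)$ acts transitively. The stabilizer of $\Lambda$ is a lattice in this non-compact simple group. By Borel's density theorem \cite{Bor}, its congruence subgroups are Zariski dense. Hence, for every $e\in M\cap\Lambda$ and $m\ge1$, the set $M\cap(e+m\Lambda)$ is Zariski dense in $M$.

Let $O\subset M^r$ be the set of tuples $(e_1,\dots,e_r)$ such that $\mathrm{ev}$ is surjective for the lines $\C e_j$, and such that $e_1,\dots,e_n$ are independent over $\C$ and pairwise non-orthogonal for the hermitian form. Each of these conditions is Zariski open and non-empty, so $O$ is too. Thus $O$ contains a tuple of lattice vectors. The $\Z[i]$-span of its first $n$ entries contains $m\Lambda$ for some $m\ge1$. Keep these entries fixed. By density we can choose the others again in $\Lambda$, staying in $O$, so that $e_{n+k}\in v_k+m\Lambda$ for $1\le k\le n$. The planes $P_j=\Z e_j\oplus\Z Je_j$ then generate $\Lambda$, and the configuration is full and unobstructed.\qed

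\begin{theor}\label{main} Let $p,q\ge1$. There is a compact simply connected pseudo-K\"ahler manifold of signature $(p,q)$ with trivial canonical bundle if and only if $p+q\ge3$. In that case, put $n=p+q-1$. For every $r\ge2n$, and for every $r\ge1$ if $n=2$, there is such a manifold $X_r$ with
$$b_2(X_r)=24r+26-4n$$
which admits no K\"ahler metric and is not a product of complex manifolds of positive dimension. Its pseudo-K\"ahler metric can be chosen Ricci-flat outside any given neighbourhood of a fixed divisor.\end{theor}
\dem A compact simply connected surface with trivial canonical bundle is a K3 surface, and it has no indefinite K\"ahler metric by \cite{Pet}. If $p+q\ge3$, we may assume that $p\ge2$. Apply Proposition \ref{glue} to the configuration of Lemma \ref{config}. We get a nodal fibration with $\deg\cH=(2r+2)-2r=2$. All the assertions follow from Propositions \ref{metric} and \ref{topology}.\qed

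A symplectic form has Chern classes of its own, defined by any almost complex structure that it tames. For an indefinite pseudo-K\"ahler form they need not be those of $J$. Our last result shows that both first Chern classes can vanish.

\begin{theor}\label{three} The following holds in complex dimension three.
\begin{enumerate}
\item[(a)] For $r\ge1$, the threefold $X_r$ has $b_2=24r+18$ and $b_3=48r+38$. It is not homotopy equivalent to any compact K\"ahler threefold with trivial canonical bundle.
\item[(b)] There are infinitely many homotopy types of compact simply connected pseudo-K\"ahler threefolds $(X,J,\omega)$ of signature $(2,1)$ such that $K_X$ is trivial and $c_1(X,\omega)=0$. They have $b_2=18$, and $(X,J)$ admits no K\"ahler metric.
\end{enumerate}\end{theor}
\dem (a) All the fibres have Euler characteristic zero, and so has $X_r$. This gives $b_3=2b_2+2$. Let $\Sigma_1$ be the complement in $\PP^1$ of slightly smaller closed discs $U'_j\subset U_j$ that still contain the critical values. Then $\pi^{-1}(\Sigma_1)\cong\Sigma_1\times V/\Lambda$, and
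$$H^2_c(\pi^{-1}(\Sigma_1),\R)=\big(H^1_c(\Sigma_1,\R)\otimes V^*\big)\oplus H_c^2(\Sigma_1,\R)$$
has dimension $4(d-1)+1$. The product of any two of its elements is zero, because $\Sigma_1$ is planar. The kernel of the map from this space to $H^2(X_r,\R)$ is a quotient of $\bigoplus_jH^1(\pi^{-1}(U'_j),\R)=\bigoplus_j(V/P_{j,\R})^*$, which has dimension $2d$. So $H^2(X_r,\R)$ contains a subspace of dimension at least $2d-3=4r+1$ on which the cup product vanishes.

On the other hand, a simply connected K\"ahler threefold with trivial canonical bundle has $h^{0,2}=h^{0,1}=0$ by Serre duality. By the Hodge index theorem, such a subspace then has dimension at most one.

\smallskip

(b) Let $\Lambda=\Z[i]e_1\oplus\Z[i]e_2$, with the hermitian form $h$ given by
$$h(e_1,e_1)=h(e_2,e_2)=1,\qquad h(e_1,e_2)=\mu,$$
for an integer $\mu\ge2$. Put $Q(x,x')=\mathrm{Re}\,h(ix,x')$. Multiplication by $i$ is a point $J_0\in\cD$, since $h$ has signature $(1,1)$. Take $f$ constant and equal to $J_0$, any two points $t_1,t_2$, and $P_j=\Z[i]e_j$. The line $P_{2,\R}$ is neither $P_{1,\R}$ nor $P_{1,\R}^\bot$. As in Lemma \ref{config}, the tangent planes of $H_{P_1}$ and $H_{P_2}$ at $J_0$ are therefore distinct, and the configuration is unobstructed. It is clearly full. Proposition \ref{glue} gives $\deg\cH=2$. By Propositions \ref{metric} and \ref{topology}, we obtain a simply connected pseudo-K\"ahler threefold $X$ with trivial canonical bundle, $b_2=18$ and no K\"ahler metric.

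Write $TX=T_+\oplus T_-$, an orthogonal sum of a positive and a negative complex subbundle. Changing the sign of $J$ on $T_-$ gives an almost complex structure tamed by $\omega$. Hence $c_1(X,\omega)=c_1(T_+)-c_1(T_-)=-2c_1(T_-)$. It suffices to find a vector field of negative norm, since it spans a trivial line bundle that can be taken as $T_-$.

Over $U_j$ we use the vertical field given by the vector $a_2\in P_{j,\R}^\bot$ of the adapted basis. It extends over the singular fibres as the translation in $\zeta'$. By (\ref{fibre}), with $\tau$ in the fundamental domain, its norm is a fixed positive multiple of
$$\frac2C+G''(\ell)\frac{c^2}{C^2} .$$
Here $C$ is close to a fixed negative number and $c=O(\theta)$. Moreover, $G''$ is bounded by an absolute constant for $T\ge1/2$, because the second derivative of $\log\Theta$ in $\ell$ is $16\pi^2$ times the variance of a discrete Gaussian distribution. For small $\theta$ the norm is thus bounded above by a negative constant, also on the singular fibres by continuity. The rest of the base is an annulus, over which the complex structure of the fibre is close to $J_0$. The negative vectors of $(V,J_0)$ form a connected set. So we can join the two fields across the annulus through negative vertical vectors. This proves that $c_1(X,\omega)=0$.

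Finally, consider the Leray spectral sequence with integer coefficients. The term $E_2^{2,1}$ is the group of coinvariants of $\Lambda^*$. The vanishing cycles are primitive and generate $\Lambda$, so
$$E_2^{2,1}=\Lambda^*/Q(\Lambda,\cdot)\cong\Z[i]/(\mu^2-1)\cong\big(\Z/(\mu^2-1)\big)^2 .$$
The group $E_\infty^{2,1}\subset H^3(X,\Z)$ is the quotient of $E_2^{2,1}$ by the image of $E_2^{0,2}\cong\Z$. So the torsion subgroup of $H^3(X,\Z)$ has order at least $\mu^2-1$. As $\mu$ grows, we get infinitely many homotopy types.\qed

\begin{rema}{\em We end with three comments.
\begin{enumerate}
\item[(1)] The indefinite signature is essential. For a definite polarization $\cD$ is a bounded domain, so $f$ is constant and $\deg\cH=2$ forces $d=2$. It is the twistor sphere that makes room for arbitrarily many singular fibres.
\item[(2)] The manifolds of Theorem \ref{three}(b) are made of two copies of the product of a rational elliptic surface with a 2-torus, joined along a fibre. Sums of this kind were used in the symplectic category in \cite{Akh}, and Schoen's threefold \cite{Sch} is their K\"ahler prototype. The new point is the compatible complex structure with trivial canonical bundle.
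\item[(3)] Unlike the nilpotent Lie algebras of \cite{BS,FPS}, our manifolds do not come with a Ricci-flat metric. By Proposition \ref{metric}, the Ricci form can be taken to be $\ddb$ of a function supported arbitrarily near the singular fibres. The Monge--Amp\`ere equation that would remove it is not elliptic, and we do not know whether it has a solution.
\end{enumerate}}\end{rema}

\end{document}
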